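\documentclass[11pt,a4paper,oneside]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\de}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\ini}{\mathfrak{a}}
\newcommand{\fin}{\mathfrak{b}}
\newcommand{\Ho}{H^{\circ}}
\newcommand{\NC}{\mathsf{NC}^{e}}
\newcommand{\NM}{\mathsf{NMCP}^{+}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Nor}{\mathcal{N}}
\newcommand{\sfA}{\mathsf{A}}
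\newcommand{\sfB}{\mathsf{B}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\UU}{U}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\vol}{Vol}
\DeclareMathOperator{\sgn}{sgn}

\title[Penrose's theorem with branching generators]
{On Penrose's singularity theorem with branching null generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cavalletti, Manini and Mondino extended Penrose's singularity theorem to
synthetic null hypersurfaces and to continuous spacetimes, assuming that the
null generators do not branch. We remove this assumption. We also replace
their synthetic null energy condition $\NC(N)$ by a weaker, one-sided measure
contraction property, and we obtain the optimal bound on the gauge for every
$N>2$. Examples with H\"older metrics show that branching does occur under
these hypotheses.

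We then prove Penrose's theorem for locally Lipschitz metrics whose Ricci
tensor is non-negative on null vector fields in the sense of distributions.
This second result involves no gauge, no reference measure and no
non-branching assumption, and it produces an incomplete achronal null
geodesic. Under a distributional energy condition, the theorem was known for
metrics of class $C^1$.
\end{abstract}

\subjclass{53C50; 83C75, 49Q22, 53C23}
\keywords{Penrose singularity theorem, null energy condition, branching,
measure contraction, Lipschitz Lorentzian metric}

\maketitle
\tableofcontents

\section{Introduction}

Penrose's theorem~\cite{Pen} deduces null geodesic incompleteness from three
hypotheses: the Null Energy Condition (NEC), a non-compact Cauchy surface, and
a closed surface $S$ whose null expansions are negative. The classical proof
follows each generator of the achronal boundary $H=\partial I^+(S)$ until it
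meets a focal point. For a rough metric, generators may split or merge. Then
$H$ is no longer partitioned into curves, and a single generator no longer
carries a well-defined area element.

We give two versions of the theorem in which branching is allowed. More
precisely, we obtain:
\begin{itemize}
\item the synthetic Penrose theorem of Cavalletti, Manini and
Mondino~\cite{CMM}, and its consequence for continuous spacetimes,
\emph{without the null non-branching assumption} and under a \emph{weaker
energy condition} (Theorem~\ref{T:main} and Corollary~\ref{C:C0});
\item \emph{examples} showing that the remaining hypotheses do not exclude
branching, and that our estimate is sharp (Section~\ref{SS:examples});
\item Penrose's theorem for \emph{locally Lipschitz metrics} under the
distributional NEC (Theorem~\ref{T:focusing} and Corollary~\ref{C:Lip}).
\end{itemize}

\subsection{Motivations}

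\subsubsection*{Branching}
In a continuous spacetime, the generators of a $C^1$ null hypersurface are the
integral curves of a line field which is only continuous. Non-branching is
thus a uniqueness assumption for an ODE to which only Peano's theorem applies.
In~\cite{CMM} it is verified when the metric is $C^2$, and when the metric is
Lipschitz and $H$ is $C^{1,1}$ away from the endpoints of its generators. It
is desirable that a theorem about continuous metrics should not depend on it.

\subsubsection*{Lipschitz metrics}
In the synthetic theory, the affine parameter and the measure on $H$ are part
of the data; see~\cite{BGG} for the obstacles to a canonical choice. When the
metric is Lipschitz, as for thin shells and impulsive waves, the Ricci tensor
and the geodesic equation still have a weak meaning. One can then ask for a
theorem stated in terms of the metric alone.

\subsection{Previous contributions on Penrose's theorem in low regularity}

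By regularization of the metric, the theorem was extended to the class
$C^{1,1}$ by Kunzinger--Steinbauer--Vickers~\cite{KSV} and to the class $C^1$
by Graf~\cite{Graf}. Er\"os--Minguzzi--Ohanyan--Ohta~\cite{EMOO} recently
treated weighted and Finsler spacetimes, again with $C^1$ dependence on the
base point. Below $C^1$, Hawking's singularity theorem was proved for Lipschitz
metrics by Calisti--Graf--Hafemann--Kunzinger--Steinbauer~\cite{CGHKS}; see
also~\cite{BS,KRSV}. The Penrose case is left open in the introduction
of~\cite{CGHKS}, and to our knowledge it has remained so. The purely causal
part of Penrose's argument is available for continuous metrics, by work of
Minguzzi~\cite{Min} and Ling~\cite{Ling}.

The NEC was described through optimal transport by McCann~\cite{McC},
Ketterer~\cite{Ket} and Cavalletti--Manini--Mondino~\cite{CMMs}. In~\cite{CMM},
the last three authors introduced synthetic null hypersurfaces $(H,G,\mm)$,
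where the gauge $G$ plays the role of an affine parameter, together with the
entropic condition $\NC(N)$. Their Penrose theorem
\cite[Th.~8.5 and Cor.~8.8]{CMM} is the result closest to ours. Its proof
disintegrates $\mm$ along the generators, and this is where non-branching
enters. The assumption is still present in the survey~\cite{CMMsurvey}, and it
is singled out in~\cite{EMOO} as a difference between the synthetic and the
distributional theorems.

\subsection{Penrose's theorem for branching synthetic null hypersurfaces}

Theorem~\ref{T:main} says, roughly, that if $H=\partial I^+(S)$ satisfies
$\NC(N)$ with $N>2$, and $S$ has expansion at most $\theta<0$, then
\[
G\leq \frac{N-2}{|\theta|}\qquad \mm\text{-almost everywhere},
\]
whether or not $H$ branches. Hence $H$ is compact when $G$ is proper. In a
continuous spacetime with a non-compact Cauchy surface, $G$ is therefore not
proper. If $G$ is lower semicontinuous, we also find an inextendible generator
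on which the same bound holds (Corollary~\ref{C:C0}).

The proof replaces a single generator by the whole causal past of a compact
subset of $\{G\geq L\}$. Mass which is moved towards the level $\{G=L\}$ of
this past cannot leave the past, however the curves branch. Projecting by $G$
then gives a contraction inequality for one measure on the real line. The only
consequence of $\NC(N)$ needed for the estimate is a one-sided property, which
we call $\NM(N)$. It is modelled on the measure contraction property of
Ohta~\cite{Ohta} and Sturm~\cite{Sturm}, and our argument is related to their
proofs of the Bishop--Gromov inequality. For timelike versions of this
property, including a one-sided one, see~\cite{CM,Octet}. Under non-branching
assumptions, the analogous metric and timelike estimates are
in~\cite{BKMW,CM}.

Our definition of future convergence makes explicit a positivity condition
which is used tacitly in~\cite{CMM}. It cannot be omitted, even in Minkowski
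space (Remark~\ref{R:compare}).

\subsection{Penrose's theorem for Lipschitz spacetimes}

Corollary~\ref{C:Lip} concerns a Lipschitz spacetime of dimension $n\geq3$
with a non-compact Cauchy surface. If the distributional NEC holds and $S$ has
expansion at most $\theta<0$, then $\partial I^+(S)$ contains a future
inextendible null geodesic, in the sense of Filippov, of affine length at most
$(n-2)/|\theta|$.

The general strategy is that of~\cite{CGHKS}. One approximates $g$ by smooth
metrics with narrower cones, as in~\cite{CG}, and shows that the violation of
the energy condition is bounded and small in $L^1$. One then integrates the
violation along geodesics, in the spirit of the segment inequalities
of~\cite{CC,GKOS}. In the null case there is an additional difficulty: $H$ has
zero volume, so an $L^1$ estimate says nothing about it. We move $S$ in a
timelike direction and use all the resulting achronal boundaries at once. They
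fill an open set, and their generators parametrize it with a Jacobian equal to
the area element of the Raychaudhuri equation.

The two theorems are proved independently. We do not claim that the
distributional NEC implies a synthetic one.

\section{Basics on synthetic null hypersurfaces and continuous spacetimes}

\subsection{Synthetic null hypersurfaces}

The notions in this subsection come from \cite[Sec.~2 and~3]{CMM}. A
\emph{topological causal space} is a space $X$, whose topology is induced by a
proper metric, with a closed preorder $\leq$ and an open transitive relation
$\ll$ contained in $\leq$. Futures and pasts for $\leq$ and $\ll$ are denoted by
$J^\pm$ and $I^\pm$. Note that $J^\pm(A)$ is closed if $A$ is compact. A
\emph{causal curve} is a continuous order-preserving map from an interval to
$X$. A set is \emph{achronal} if no two of its points are related by $\ll$. It
is \emph{weakly convex} if any two of its points $x\leq y$ are joined by a
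causal curve within the set. Every set $\partial I^+(S)$ is closed and
achronal.

Let $H$ be closed and achronal. We write $\ini$ (resp.\ $\fin$) for the set of
points of $H$ which have no other point of $H$ in their causal past (resp.\
future), and we put $\Ho:=H\setminus(\ini\cup\fin)$. These sets are Borel.

\begin{definition}[Synthetic null hypersurface]
A \emph{gauge} is a Borel function $G:\Ho\to\R$ which is continuous and
strictly increasing along injective causal curves in $\Ho$, and bounded on
$\gamma_{(0,1)}$ for each causal $\gamma:[0,1]\to H$ with
$\gamma_{(0,1)}\subset\Ho$. It is \emph{proper} if preimages of compact sets
are precompact. A \emph{synthetic null hypersurface} is a triple $(H,G,\mm)$,
where $G$ is a gauge and $\mm$ is a non-negative Radon measure on $H$ with
$\mm(\ini\cap\fin)=0$.
\end{definition}

Sets such as $\{G<L\}$ are understood as subsets of $\Ho$. A causal curve
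$\gamma:[0,1]\to H$ is \emph{$G$-causal} if $\gamma_{(0,1)}\subset \Ho$ and
$G\circ\gamma$ is affine on $(0,1)$. Constant curves are also counted as
$G$-causal.

For a probability measure $\mu=\rho\,\mm$ with $(\rho\log\rho)_+\in L^1(\mm)$,
let $\Ent(\mu|\mm):=\int\rho\log\rho\,\de\mm$. In all other cases let
$\Ent(\mu|\mm):=+\infty$. Put $\UU_{N-1}(\mu):=\exp(-\Ent(\mu|\mm)/(N-1))$.
Throughout the paper, $N>2$.

\begin{definition}[The condition $\NC(N)$]
The triple $(H,G,\mm)$ satisfies $\NC(N)$ if the following holds. Whenever two
probability measures $\mu_0,\mu_1$ on $H$ have a coupling concentrated on
$\{x\leq y\}$, there is a probability measure $\nu$ on $G$-causal curves whose
marginals $\mu_t$ at time $t$ join $\mu_0$ to $\mu_1$ and satisfy
\begin{equation}\label{E:NC}
\UU_{N-1}(\mu_t)\geq(1-t)\UU_{N-1}(\mu_0)+t\UU_{N-1}(\mu_1),
\qquad t\in[0,1].
\end{equation}
\end{definition}

\begin{lemma}\label{L:gauge}
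Let $x,y\in\Ho$ with $x\leq y$.
\begin{enumerate}
\item Every $G$-causal curve from $x$ to $y$ satisfies
$G(\gamma_t)=(1-t)G(x)+tG(y)$.
\item If $H$ is weakly convex, then $G(x)\leq G(y)$, and every value in
$[G(x),G(y)]$ is taken by $G$ at some $z\in\Ho$ with $x\leq z\leq y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $z\in H$ with $x\leq z\leq y$. If $z\in\ini$ then $z=x$, and if $z\in\fin$
then $z=y$; both are impossible. Hence a causal curve in $H$ from $x$ to $y$
stays in $\Ho$. Along such a curve $G$ is continuous and non-decreasing (see
the comment after \cite[Def.~3.6]{CMM}). Both claims follow.
\end{proof}

By \emph{measurable selection} we mean the Jankov--von Neumann theorem
\cite[Th.~18.1]{Kec}: a Borel subset of a product of two Polish spaces
contains the graph of a universally measurable map defined on its first
projection.

\subsection{Continuous spacetimes}

A \emph{continuous spacetime} is a connected smooth manifold $M$ with a
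continuous, time-oriented metric $g$ of signature $(-,+,\dots,+)$. The relation
$\leq$ is defined by locally Lipschitz causal curves. The relation $\ll$ is
defined by piecewise $C^1$ timelike curves, and it is open. A \emph{Cauchy
surface} is a set met exactly once by each inextendible causal curve. Norms,
lengths and distances refer to a fixed complete smooth Riemannian metric $h$.

If $(M,g)$ has a Cauchy surface, the following facts are known.
\begin{itemize}
\item[(C1)] The relation $\leq$ is closed, and $J^+(K)\cap J^-(K')$ is compact
for all compact $K,K'$ \cite[Sec.~3 and~5]{Sae}.
\item[(C2)] The spacetime is strongly causal, and the Lipschitz causal curves
in a given compact set have uniformly bounded length~\cite{Sae}. Continuous
order-preserving curves can be reparametrized as locally Lipschitz causal
curves \cite[Sec.~2]{CMM}.
\item[(C3)] If the Cauchy surface is not compact and $S\neq\emptyset$ is
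compact and achronal, then $\partial I^+(S)$ is not compact
\cite[Th.~4.9]{Ling}.
\item[(C4)] If $g$ is locally Lipschitz, then \emph{push-up} holds: each of
$x\leq y\ll z$ and $x\ll y\leq z$ implies $x\ll z$~\cite{CG}.
\end{itemize}
In particular, $M$ is a topological causal space.

\section{Measure contraction on synthetic null hypersurfaces}

\subsection{The condition \texorpdfstring{$\NM(N)$}{NMCP+(N)}}

For $A,B\subset H$ and $t\in(0,1)$, let
\[
Z_t(A,B):=\{\gamma_t\colon \gamma \text{ is $G$-causal},\ \gamma_0\in A,\
\gamma_1\in B\}.
\]
By $\mm(Z_t(A,B))$ we mean the outer measure of this set.

\begin{definition}[Future null measure contraction property]\label{D:NM}
A synthetic null hypersurface $(H,G,\mm)$ satisfies $\NM(N)$ if $H$ is weakly
convex and
\begin{equation}\label{E:NM}
\mm(Z_t(A,B))\geq(1-t)^{N-1}\mm(A)
\end{equation}
for all $t\in(0,1)$, all $L\in\R$, and all Borel sets $B\subset\{G=L\}$ and
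$A\subset J^-(B)\cap\{G<L\}$.
\end{definition}

This property follows from $\NC(N)$. The second assertion below will replace
the negligibility of $\ini\cup\fin$, which is proved in~\cite{CMM} assuming
either non-branching or tightness of the gauge.

\begin{proposition}\label{P:NCtoNM}
If $(H,G,\mm)$ satisfies $\NC(N)$, then it satisfies $\NM(N)$, and
$\supp(\mm|_{\Ho})=\supp\mm$.
\end{proposition}

\begin{proof}
\textbf{Step 1.} The contraction property.

Weak convexity follows by applying $\NC(N)$ to two Dirac masses. Let $A,B$ be
as in Definition~\ref{D:NM}. By inner regularity we may assume that $A$ is
compact and $\mm(A)>0$. Select a measurable map $T:A\to B$ with $x\leq T(x)$,
and apply $\NC(N)$ to $\mu_0:=\mm|_A/\mm(A)$ and $\mu_1:=T_\sharp\mu_0$. Every
Borel set $Z\supset Z_t(A,B)$ has full $\mu_t$-measure. Jensen's inequality
and~\eqref{E:NC} give
\[
\mm(Z)^{\frac1{N-1}}\geq \UU_{N-1}(\mu_t)\geq(1-t)\UU_{N-1}(\mu_0)
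=(1-t)\,\mm(A)^{\frac1{N-1}},
\]
which proves~\eqref{E:NM}.

\smallskip
\textbf{Step 2.} The support.

Let $F:=\supp(\mm|_{\Ho})$ and suppose that $\mm(H\setminus F)>0$. The sets
$\Ho\setminus F$ and $\ini\cap\fin$ are negligible. So there is a compact set
$K$ of positive measure, disjoint from $F$, and contained in
$\ini\setminus\fin$ or in $\fin\setminus\ini$. We treat the first case; the
second is obtained by reversing time.

Select a measurable $T:K\to H$ with $x\leq T(x)$ and $T(x)\neq x$, so that
$T(x)\notin\ini$. Let $\nu$ be given by $\NC(N)$ for $\mu_0:=\mm|_K/\mm(K)$ and
$\mu_1:=T_\sharp\mu_0$. Since $\mu_0(\ini)=1$ and $\mu_1(\ini)=0$, $\nu$-a.e.\
curve is non-constant. Thus $\mu_t(\Ho)=1$ for $t\in(0,1)$. By~\eqref{E:NC} we
also have $\UU_{N-1}(\mu_t)>0$, so $\mu_t$ is absolutely continuous. Therefore
$\mu_t(F)=1$. As $F$ is closed, letting $t\to0$ gives $\mu_0(F)=1$, a
contradiction.
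\end{proof}

\subsection{Monotonicity of the area of past sets}

For a Borel set $P\subset\Ho$, the density of $G_\sharp(\mm|_P)$ at $s$ should
be read as the area of $P\cap\{G=s\}$. The next statement takes the place of
the localization theorem \cite[Th.~6.8]{CMM} in our argument.

\begin{proposition}\label{P:mono}
Let $(H,G,\mm)$ satisfy $\NM(N)$. Let $L\in\R$, and let $P\subset\Ho$ be a
Borel set such that
\begin{equation}\label{E:past}
J^-(P)\cap\Ho=P,\qquad P\subset J^-(P\cap\{G\geq L\}).
\end{equation}
Suppose that $\lambda:=G_\sharp(\mm|_P)$ is locally finite on an open interval
$I\subset(-\infty,L)$. Then there is a non-decreasing $w:I\to[0,\infty)$ such
that
\[
\lambda|_I=(L-s)^{N-2}\,w(s)\,\de s.
\]
\end{proposition}

\begin{proof}
\textbf{Step 1.} Contraction on the real line.

Put $c_t(s):=(1-t)s+tL$ and $B:=P\cap\{G=L\}$. Given a Borel set
$E\subset(-\infty,L)$, let $A:=P\cap G^{-1}(E)$. By~\eqref{E:past} and
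Lemma~\ref{L:gauge}(2), we have $A\subset J^-(B)$. Each point of $Z_t(A,B)$
lies in $J^-(B)\cap\Ho\subset P$, and its gauge belongs to $c_t(E)$ by
Lemma~\ref{L:gauge}(1). Hence~\eqref{E:NM} gives
\begin{equation}\label{E:line}
\lambda(c_t(E))\geq(1-t)^{N-1}\lambda(E).
\end{equation}

\textbf{Step 2.} The density.

Let $\kappa:=(L-s)^{1-N}\lambda$ on $(-\infty,L)$. Since~\eqref{E:line} is an
inequality between measures, and $L-c_t(s)=(1-t)(L-s)$, we obtain
$\kappa(c_t(E))\geq\kappa(E)$ for all $E$ and $t$. In the coordinate
$r=-\log(L-s)$, the map $c_t$ is the translation by $-\log(1-t)$, which is an
arbitrary positive number. Thus, in this coordinate,
\[
\int\varphi(r-\tau)\,\de\kappa(r)\geq\int\varphi(r)\,\de\kappa(r)
\]
for all $\tau>0$ and all test functions $\varphi\geq0$ supported in the image
of $I$. Differentiating at $\tau=0$ shows that $\kappa$ has non-negative
distributional derivative there. Therefore $\kappa=w\,\de r$ with $w$
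non-decreasing. The claim follows from $\de r=\de s/(L-s)$.
\end{proof}

As a first consequence, Hawking's area theorem holds for the level sets of the
gauge without non-branching. For general cross-sections in the non-branching
case, see \cite[Th.~7.3]{CMM}.

\begin{corollary}
Let $(H,G,\mm)$ satisfy $\NM(N)$, and suppose that $G$ is unbounded above on
$J^+(x)\cap\Ho$ for each $x\in\Ho$. Then $G_\sharp(\mm|_{\Ho})$ has a
non-decreasing density on every open interval where it is locally finite.
\end{corollary}

\begin{proof}
We may assume that the interval is bounded. Proposition~\ref{P:mono} applies to
$P=\Ho$ for all large $L$. So there is a density $f$, and $f(s)(1-s/L)^{2-N}$
has non-negative distributional derivative. Let $L\to\infty$.
\end{proof}

\section{Penrose's singularity theorem without non-branching}

\subsection{Future convergence}

Let $(H,G,\mm)$ be a synthetic null hypersurface with $H=\partial I^+(S)$. We
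think of $G$ as the affine parameter measured from $S$, but all we require is
\begin{equation}\label{E:positive}
G>0\qquad\mm\text{-a.e.\ on }\Ho.
\end{equation}
As in~\cite{CM,CMM}, the expansion of $S$ is read from the second order
behaviour of the measure of a thin collar. A \emph{test set} is a compact set
$A\subset\Ho$ with $\mm(A)>0$ and $\inf_AG>0$. For a test set we put
\[
V_A(\eps):=\mm\big(J^-(A)\cap\{0<G<\eps\}\big),\qquad
\mm^+(S;A):=\limsup_{\eps\to0^+}\frac{V_A(\eps)}{\eps}.
\]

\begin{definition}\label{D:conv}
The set $S$ is \emph{$(G,\mm)$-future converging with constant $\theta<0$} if,
for every test set $A$, we have $0<\mm^+(S;A)<\infty$ and
\begin{equation}\label{E:conv}
\liminf_{\eps\to0^+}\frac{V_A(\eps)-\eps\,\mm^+(S;A)}{\eps^2/2}
\leq\theta\,\mm^+(S;A).
\end{equation}
\end{definition}

\begin{remark}[Compatibility with the non-branching setting]\label{R:compare}
In \cite[Th.~8.5]{CMM} the gauge has infimum $0$ on almost every generator,
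which implies~\eqref{E:positive}. The proof given there identifies the
$\eps$-enlargement of $S$ with $\{0<G<\eps\}$. In \cite[Def.~8.4]{CMM} this
enlargement is intersected with $J^-(A)\cup J^+(A)$. By
Lemma~\ref{L:gauge}(2), $J^+(A)$ does not contribute when $\eps<\inf_AG$.
Hence~\eqref{E:conv} is the inequality of that definition, with a lower limit
in place of an upper limit, and for fewer sets $A$.

The finiteness of $\mm^+(S;A)$ is needed for the inequality to make sense. Its
positivity is not stated in~\cite{CMM}, but it is used in the proof, where the
initial density on each generator is cancelled from both sides of an
inequality. It cannot be dropped. Indeed, let $S$ be the origin of
four-dimensional Minkowski space, let $G=s$ be the time coordinate on the light
cone, and let $\mm=s^2\,\de s\,\de\omega$. Then $\NC(4)$ holds and there is no
branching. Since $V_A(\eps)=O(\eps^3)$, both sides of~\eqref{E:conv} vanish
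for every $\theta$. Yet $G$ is proper and unbounded.
\end{remark}

\subsection{The singularity theorem}

\begin{theorem}[Synthetic Penrose theorem with branching]\label{T:main}
Let $(H,G,\mm)$ be a synthetic null hypersurface with $H=\partial I^+(S)$,
satisfying~\eqref{E:positive}. Let $N>2$ and assume one of the following:
\begin{enumerate}
\item[(a)] $\NC(N)$ holds and $\supp\mm=H$;
\item[(b)] $\NM(N)$ holds and $\supp(\mm|_{\Ho})=H$.
\end{enumerate}
If $S$ is $(G,\mm)$-future converging with constant $\theta<0$, then
\begin{equation}\label{E:bound}
G\leq\frac{N-2}{|\theta|}\qquad\mm\text{-a.e.\ on }\Ho.
\end{equation}
If $G$ is lower semicontinuous, the bound holds at every point of $\Ho$. If $G$
is proper, then $H$ is compact.
\end{theorem}

\begin{proof}
By Proposition~\ref{P:NCtoNM}, (a) implies (b). So we assume (b).

\smallskip
\textbf{Step 1.} Proof of~\eqref{E:bound}.

Let $L>0$ be such that $\mm(\{G\geq L\})>0$. By inner regularity, $\{G\geq L\}$
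contains a test set $A$. The set $P:=J^-(A)\cap\Ho$ is Borel and
satisfies~\eqref{E:past}. As $\mm^+(S;A)<\infty$, there is $\delta\in(0,L)$
with $V_A(\delta)<\infty$. Proposition~\ref{P:mono}, with $I=(0,\delta)$, gives
a non-decreasing $w\geq0$ such that
\[
V_A(\eps)=\int_0^\eps(L-s)^{N-2}w(s)\,\de s,\qquad 0<\eps<\delta.
\]
In particular $\mm^+(S;A)=L^{N-2}w(0^+)$. Since $w\geq w(0^+)$, we find
\[
V_A(\eps)\geq\mm^+(S;A)\int_0^\eps\Big(1-\frac sL\Big)^{N-2}\de s
=\mm^+(S;A)\Big(\eps-\frac{N-2}{2L}\,\eps^2+O(\eps^3)\Big).
\]
We insert this in~\eqref{E:conv} and divide by $\mm^+(S;A)>0$. The result is
$\theta\geq-(N-2)/L$, that is, $L\leq\ell:=(N-2)/|\theta|$. This
proves~\eqref{E:bound}.

\smallskip
\textbf{Step 2.} The remaining claims.

If $G$ is lower semicontinuous, then $\{G>\ell\}$ is relatively open in $\Ho$
and negligible. It is empty because $\supp(\mm|_{\Ho})=H$. If $G$ is proper,
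then by~\eqref{E:positive} and~\eqref{E:bound} the measure $\mm|_{\Ho}$ is
concentrated on the precompact set $G^{-1}([0,\ell])$. Its support $H$ is
therefore compact.
\end{proof}

\begin{remark}
Step~1 makes no use of the assumption on the support. It also requires
Definition~\ref{D:conv} only for one test set in each superlevel set of $G$ of
positive measure. In the non-branching case with $N\geq3$, the constant
in~\eqref{E:bound} already appears in the proof of \cite[Th.~8.5]{CMM}.
\end{remark}

\begin{corollary}[Penrose's theorem in continuous spacetimes]\label{C:C0}
Let $(M,g)$ be a continuous spacetime with a non-compact Cauchy surface, and
let $S\neq\emptyset$ be compact and achronal. Suppose that $H=\partial I^+(S)$
carries a gauge $G$ and a measure $\mm$ satisfying the hypotheses of
Theorem~\ref{T:main}, with $S$ future converging with constant $\theta<0$. Then
$G$ is not proper.

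If moreover $G$ is lower semicontinuous, then $H$ contains a future
inextendible causal curve $\gamma$, starting on $S$, such that
$G\leq(N-2)/|\theta|$ at all points of $\gamma$ other than the initial one.
\end{corollary}

\begin{proof}
By (C3), $H$ is not compact. So $G$ is not proper, by Theorem~\ref{T:main}.

Choose $p_j\in H$ whose distance from $S$ tends to infinity. We have
$S\subset H$ by achronality, and $H\subset J^+(S)$ by (C1). Weak convexity
gives causal curves $\gamma^j$ in $H$ from $S$ to $p_j$. By (C2) we may
parametrize them by arc length. A subsequence converges locally uniformly to a
curve $\gamma:[0,\infty)\to H$, which is causal because $\leq$ is closed.

Fix $R>0$. By (C2), the first parameter at which $\gamma^j$ has distance $R$
from $S$ is bounded independently of $j$. Hence $\gamma$ also reaches distance
$R$. So $\gamma$ is unbounded, and it has no future endpoint. In particular,
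all its points other than $\gamma_0$ lie in $\Ho$, where the pointwise bound of
Theorem~\ref{T:main} applies.
\end{proof}

\subsection{Examples: branching and sharpness}\label{SS:examples}

Fix $\ell>0$, $N>2$, and a continuous vector field $b$ on
$\T^2=(\R/2\pi\mathbb{Z})^2$. Consider
\[
M:=(-\infty,\ell)\times\R\times\T^2,\qquad
g:=-\de\tau^2+\de z^2+|\de x-b(x)\,\de\tau|^2 .
\]
A curve parametrized by $\tau$ is causal if and only if
$\dot z^2+|\dot x-b(x)|^2\leq1$. Thus $\{\tau=0\}$ is a non-compact Cauchy
surface. Let $S:=\{\tau=z=0\}$. By Peano's theorem $I^+(S)=\{\tau>|z|\}$, so
$H=\{\tau=|z|\}$. A causal curve between two points of $H$ must satisfy
$z=\pm\tau$ and $\dot x=b(x)$. Hence $H$ is weakly convex, $\Ho=H\setminus S$,
and $G:=\tau$ is a gauge.

In the examples below, for a.e.\ $x$ the equation $\dot x=b(x)$ has a unique
forward solution $\Phi_\tau(x)$ starting at $x$. On
$(0,\ell)\times\{\pm1\}\times\T^2$, with the counting measure $\de\sigma$ on
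the middle factor, let
\[
\hat\mm:=(\ell-\tau)^{N-2}\de\tau\,\de\sigma\,\de x,\qquad
F(\tau,\sigma,x):=(\tau,\sigma\tau,\Phi_\tau(x)),
\]
and put $\mm:=F_\sharp\hat\mm$. Given a test set $A$, the set $E$ of pairs
$(\sigma,x)$ whose generator meets $A$ has measure $|E|>0$. Forward uniqueness
gives
\[
V_A(\eps)=|E|\int_0^\eps(\ell-\tau)^{N-2}\de\tau,\qquad \eps<\inf_AG.
\]
So $S$ is future converging with constant $\theta=-(N-2)/\ell$, while the
essential supremum of $G$ is $\ell$. For $b=0$ there is no branching, and
$\NC(N)$ holds by \cite[Th.~6.8]{CMM}, since the $(N-2)$-th root of the density
is concave along each generator. Therefore \emph{the bound~\eqref{E:bound} is
sharp for every $N>2$}.

\begin{example}[Branching under $\NC(N)$]
Let $b(x):=((\sin^2x_1+\sin^2x_2)^{1/4},0)$, and let $Y\subset H$ be the set
where $\sin x_2=0$. In $Y$, a solution can reach $x_1=0$, rest there for any
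length of time, and leave. So $H$ branches both forward and backward.

Outside $Y$ the flow is smooth. It identifies $H\setminus Y$, with its order,
gauge and measure, with the same set for $b=0$. In particular $\supp\mm=H$. If
$\mu_0,\mu_1$ have a causal coupling, then $\mu_0(Y)=\mu_1(Y)$, because $x_2$
is constant along generators. If this number is zero, \eqref{E:NC} follows from
the case $b=0$. If it is positive, the right-hand side of~\eqref{E:NC}
vanishes, and any measurable selection of $G$-causal curves provides $\nu$.
Thus hypothesis (a) of Theorem~\ref{T:main} holds.
\end{example}

\begin{example}[Branching on a set of positive measure]
Let $b(x):=(\beta(x_1),0)$, where $\beta$ is smooth away from $0$ and equals
$-\sgn(x_1)|x_1|^{1/2}$ near $0$. The derivative of $\beta$ is bounded above,
so all forward solutions are unique. The map $F$ is continuous and onto $\Ho$,
whence $\supp(\mm|_{\Ho})=H$. For each $\tau>0$, the map $\Phi_\tau$ collapses
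an open strip onto $\{x_1=0\}$. Generators therefore merge at every point of
$\Ho\cap\{x_1=0\}$, and this set has positive $\mm$-measure.

Let $A,B,L$ be as in Definition~\ref{D:NM}, with $A\neq\emptyset$, so that
$L<\ell$. By forward uniqueness, $F^{-1}(Z_t(A,B))$ contains the image of
$F^{-1}(A)$ under the map $\tau\mapsto(1-t)\tau+tL$. This map has Jacobian
$1-t$, and it multiplies $\ell-\tau$ by a factor which is at least $1-t$. This
proves~\eqref{E:NM}, so hypothesis (b) of Theorem~\ref{T:main} holds.
\end{example}

\section{Penrose's singularity theorem for Lipschitz spacetimes}

In this section $g$ is locally Lipschitz and $n:=\dim M\geq3$. We fix a smooth
future directed timelike vector field $W$, which serves to normalize null
vectors.

\subsection{Energy condition, geodesics and expansion}

In a chart, the Ricci tensor of a smooth metric has the form
\begin{equation}\label{E:Ric}
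\Ric[g]=\sfA(g)\,\partial^2g+\sfB(g)(\partial g,\partial g),
\end{equation}
where $\sfA$ and $\sfB$ are smooth functions of the matrix $g$, and indices are
suppressed. For Lipschitz $g$ and a compactly supported Lipschitz field
$\Phi=(\Phi^{ij})$, put
\begin{equation}\label{E:pairing}
\langle\Ric,\Phi\rangle:=-\int\partial g\cdot\partial\big(\sfA(g)\Phi\big)\,\de y
+\int\sfB(g)(\partial g,\partial g)\,\Phi\,\de y .
\end{equation}
For smooth $\Phi$ this is the usual distributional Ricci tensor. On fields
supported in a fixed compact set, it is continuous in the $W^{1,1}$ norm.

\begin{definition}[Distributional NEC]\label{D:NEC}
The metric $g$ satisfies the \emph{distributional NEC} if, in every chart,
$\langle\Ric,\varphi\,X\otimes X\rangle\geq0$ for every test function
$\varphi\geq0$ and every Lipschitz null vector field $X$ defined near
$\supp\varphi$.
\end{definition}

The Christoffel symbols $\Gamma[g]$ are locally bounded. For $p\in M$, let
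$\F(p)$ be the intersection, over all coordinate balls centred at $p$, of the
closed convex hulls of the essential range of $\Gamma[g]$ on the ball. This is
a non-empty compact convex set, which depends upper semicontinuously on $p$.
Christoffel symbols transform by affine maps with continuous coefficients, so
$\F(p)$ is well defined as a set of connections at $p$.

\begin{definition}[Geodesics]
A \emph{geodesic} is a $C^1$ curve $\gamma$ with locally Lipschitz velocity
such that, in charts,
\[
\ddot\gamma_s\in\{-\Gamma(\dot\gamma_s,\dot\gamma_s)\colon\Gamma\in\F(\gamma_s)\}
\qquad\text{for a.e.\ }s.
\]
It is \emph{null} if $\dot\gamma_s$ is a null vector for every $s$.
\end{definition}

These are the Filippov solutions of the geodesic equation, the standard notion
for Lipschitz metrics~\cite{Ste,LLS}.

Let $S$ be a compact smooth spacelike submanifold of codimension two, without
boundary. Denote by $\Nor(S)$ the set of future directed null normals $v$ of
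$S$ with $g(v,W)=-1$.

\begin{definition}[Expansion]\label{D:exp}
The submanifold $S$ has \emph{expansion at most $\theta$} if
\[
-\sum_{i=1}^{n-2}g(\nabla_{e_i}e_i,v)\leq\theta
\]
for every $p\in S$, every $v\in\Nor(S)$ based at $p$, and every
$\nabla\in\F(p)$. Here $e_1,\dots,e_{n-2}$ are smooth local vector fields
tangent to $S$ and orthonormal at $p$.
\end{definition}

\begin{remark}[Compatibility with the $C^1$ setting]
If $g$ is $C^1$, then $\F(p)$ contains only the Levi-Civita connection, so
geodesics and expansions are the classical ones. The energy condition
of~\cite{Graf} asks that, on compact sets and for each $\delta>0$, one has
$\Ric(X,X)>-\delta$ for all smooth local unit fields $X$ with $|g(X,X)|$ small
enough. A Lipschitz unit null field is a limit of such fields, uniformly and in
$W^{1,1}$. Hence that condition implies Definition~\ref{D:NEC}.

For an example which is not $C^1$, take $g=-\de\tau^2+a(\tau)^2|\de x|^2$ on
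$\R^n$, with $\log a$ concave, strictly decreasing and not differentiable. For
null $X$ one has $\Ric(X,X)=-(n-2)(\log a)''\,\de\tau(X)^2\geq0$. Large round
spheres in any slice have negative expansion, also in the slices where $a'$
jumps.
\end{remark}

\subsection{Regularization}

Item (3) below is a null counterpart of the Friedrichs-type estimates of
\cite[Sec.~3]{CGHKS}. We prove it directly.

\begin{lemma}\label{L:reg}
Let $g$ satisfy the distributional NEC, and let $K\subset M$ be compact. For
small $\eps>0$ there are smooth Lorentzian metrics $g_\eps$ near $K$ with the
following properties on $K$.
\begin{enumerate}
\item $g_\eps\to g$ uniformly, and $g_\eps$-causal vectors are $g$-timelike.
\item The connections $\Gamma[g_\eps]$ are uniformly bounded. If $\eps_j\to0$
and $p_j\to p$, then every limit point of $\Gamma[g_{\eps_j}](p_j)$ belongs to
$\F(p)$.
\item The continuous functions
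\[
k_\eps(x):=\max\big\{(\Ric[g_\eps](v,v))_-\colon v\in T_xM,\ |v|=1,\
g_\eps(v,v)=0\big\}
\]
are uniformly bounded, and they tend to $0$ almost everywhere. Here $(\cdot)_-$
denotes the negative part.
\end{enumerate}
\end{lemma}

\begin{proof}
We work on a precompact open neighbourhood of $K$. The symbol $r_\eps$ stands
for any quantity whose norm is dominated by functions of the point which are
uniformly bounded and tend to $0$ a.e.\ as $\eps\to0$. The basic example, in a
chart, is
\[
\omega_\eps(x):=\eps^{-n}\int_{B_\eps(x)}|\partial g(y)-\partial g(x)|\,\de y ,
\]
by Lebesgue's differentiation theorem.

\smallskip
\textbf{Step 1.} Construction, and proof of (1) and (2).

Take a finite partition of unity $(\chi_a)$ on this neighbourhood, with
$\chi_a$ compactly supported in a chart $U_a$. Let $g^a_\eps$ be the
componentwise convolution of $g$, in $U_a$, with a standard mollifier
$\rho_\eps\geq0$ supported in $B_\eps(0)$. On $\supp\chi_a$ we have
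\begin{equation}\label{E:moll}
g^a_\eps=g+O(\eps),\qquad\partial g^a_\eps=\partial g+r_\eps,\qquad
\eps\,\partial^2g^a_\eps=r_\eps .
\end{equation}
Indeed, in $U_a$ the last two errors are at most $C\omega_\eps$, since
$\int\rho_\eps=1$ and $\int\partial\rho_\eps=0$. By the transformation law for
tensors, \eqref{E:moll} holds in the other charts too. Define
\[
g_\eps:=\sum_a\chi_a\,g^a_\eps+\Lambda\eps\,h .
\]
If the constant $\Lambda$ is large, $g_\eps-g$ is positive definite, and (1)
follows.

Differentiating $g_\eps$, and using~\eqref{E:moll} together with
$\sum_a\partial\chi_a=0$ and $\sum_a\partial^2\chi_a=0$, we get
\begin{equation}\label{E:glue}
\partial g_\eps=\sum_a\chi_a\,\partial g^a_\eps+O(\eps),\qquad
\partial^2g_\eps=\sum_a\chi_a\,\partial^2g^a_\eps+r_\eps .
\end{equation}
Thus $\Gamma[g_\eps]=\sum_a\chi_a\Gamma[g^a_\eps]+O(\eps)$. In $U_a$ we have
$\Gamma[g^a_\eps]=\Gamma[g]*\rho_\eps+O(\eps)$, because $g^{-1}$ is Lipschitz.
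The value of $\Gamma[g]*\rho_\eps$ at $x$ is an average of $\Gamma[g]$ over
$B_\eps(x)$. So (2) follows from the definition and the convexity of $\F(p)$.

\smallskip
\textbf{Step 2.} Proof of (3).

We have $\sfA(g_\eps)-\sfA(g^a_\eps)=O(\eps)$. Hence
\eqref{E:Ric}, \eqref{E:moll} and~\eqref{E:glue} give
\[
\Ric[g_\eps]=\sum_a\chi_a\Ric[g^a_\eps]+r_\eps .
\]
It is therefore enough to bound $\Ric[g^a_\eps]_x(v,v)$ from below by a term
$r_\eps(x)$, uniformly over the unit $g_\eps$-null vectors $v$ at
$x\in\supp\chi_a$.

We work in $U_a$ and regard $v$ as a constant field. On $B_{2\eps}(x)$ we have
$g(v,v)=O(\eps)$. Moreover $|g(v,W)|$ is bounded away from zero there, since
$v$ is a unit $g$-causal vector at $x$. Let $f$ be the root of smaller modulus
of
\[
g(v,v)+2f\,g(v,W)+f^2g(W,W)=0.
\]
It is a smooth function of the three coefficients. So $f=O(\eps)$ on
$B_{2\eps}(x)$, with a Lipschitz constant bounded independently of $\eps$, $x$
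and $v$. The field $X:=v+fW$ is Lipschitz and $g$-null. Therefore
\[
\langle\Ric,\Phi\rangle\geq0\qquad\text{for }
\Phi(y):=\rho_\eps(x-y)\,X(y)\otimes X(y).
\]
On the other hand, by~\eqref{E:Ric} and~\eqref{E:moll},
\begin{align*}
\Ric[g^a_\eps]_x(v,v)={}&-\int\partial g(y)\cdot
\partial_y\big(\rho_\eps(x-y)\,\sfA(g(x))\,v\otimes v\big)\,\de y\\
&+\sfB(g(x))(\partial g(x),\partial g(x))\,v\otimes v+r_\eps(x).
\end{align*}
We compare this with~\eqref{E:pairing}. The terms containing $\sfB$ differ by
at most $C(\eps+\omega_\eps(x))$. For the other terms, put
\[
\Psi(y):=\rho_\eps(x-y)\big(\sfA(g(y))\,X(y)\otimes X(y)
-\sfA(g(x))\,v\otimes v\big).
\]
The second factor is $O(\eps)$ and uniformly Lipschitz on $B_\eps(x)$. Hence
$|\partial\Psi|\leq C\eps^{-n}$. Since $\int\partial\Psi=0$, we obtain
\[
\Ric[g^a_\eps]_x(v,v)-\langle\Ric,\Phi\rangle
=\int\big(\partial g(y)-\partial g(x)\big)\cdot\partial\Psi(y)\,\de y+r_\eps(x).
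\]
The integral is bounded in modulus by $C\omega_\eps(x)$. This gives the
required lower bound. As $k_\eps$ is continuous, its almost everywhere bound
holds everywhere.
\end{proof}

We also need the usual closure property of differential inclusions.

\begin{lemma}\label{L:limit}
Let $K$ and $g_\eps$ be as above, and let $\gamma^j:[0,b]\to K$ have uniformly
bounded velocities. Suppose either that each $\gamma^j$ is a geodesic of $g$,
or that $\gamma^j$ is a geodesic of $g_{\eps_j}$ with $\eps_j\to0$. Then a
subsequence converges in $C^1$ to a geodesic of $g$.
\end{lemma}

\begin{proof}
The accelerations are uniformly bounded. So a subsequence converges in $C^1$ to
a curve $\gamma$ with Lipschitz velocity. Fix $s$ such that $\ddot\gamma_s$
exists, and fix $\delta>0$. In a chart, let $C_\delta$ be the closed
$\delta$-neighbourhood of the compact convex set
$\{-\Gamma(\dot\gamma_s,\dot\gamma_s):\Gamma\in\F(\gamma_s)\}$. By upper
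semicontinuity of $\F$, or by Lemma~\ref{L:reg}(2), there is a neighbourhood of
$s$ on which $\ddot\gamma^j\in C_\delta$ a.e., for all large $j$. By convexity,
the difference quotients of $\dot\gamma^j$ on this neighbourhood lie in
$C_\delta$, and then so do those of $\dot\gamma$. Thus
$\ddot\gamma_s\in C_\delta$ for every $\delta>0$.
\end{proof}

\subsection{Focusing and incompleteness}

We use the following fact about smooth Lorentzian manifolds
\cite[Th.~10.51]{ON}.
\begin{itemize}
\item[(F)] Let $P$ be a spacelike submanifold and let $q\notin I^+(P)$. Then
every piecewise smooth causal curve from $P$ to $q$ is, up to parametrization,
an unbroken null geodesic, normal to $P$, with no focal point of $P$ before
$q$.
\end{itemize}

\begin{theorem}[Focusing for Lipschitz metrics]\label{T:focusing}
Let $(M,g)$ be a spacetime of dimension $n\geq3$ with a Cauchy surface. Assume
that $g$ is locally Lipschitz and satisfies the distributional NEC. Let $S$ be
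a compact, achronal, smooth spacelike submanifold of codimension two, with
expansion at most $\theta<0$. Put $H:=\partial I^+(S)$.

Then for every $p\in H\setminus S$ there is a null geodesic
$\gamma:[0,s]\to H$ with
\[
\dot\gamma_0\in\Nor(S),\qquad\gamma_s=p,\qquad
s\leq\ell:=\frac{n-2}{|\theta|}.
\]
\end{theorem}

\begin{proof}
\textbf{Step 1.} A family of surfaces and their normal geodesics.

Let $S_u$ be the image of $S$ under the flow of $W$ at time $u$, and let
$T_\eta:=\bigcup_{|u|\leq\eta}S_u$. Choose $\eta_0>0$ such that the $S_u$ are
defined and spacelike for $|u|\leq\eta_0$, and $p\notin T_{\eta_0}$. Let $U$ be
a precompact open set containing $T_{\eta_0}\cup\{p\}$, and put
$\Omega:=I^+(U)\cap I^-(U)$. This open set contains $U$, and it is precompact
by (C1). By (C4), it contains every causal curve whose endpoints it contains.

Apply Lemma~\ref{L:reg} with $K=\overline\Omega$. For small $\eps$, the field
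$W$ is timelike and the $S_u$ are spacelike for $g_\eps$. We write $I^+_\eps$
and $J^+_\eps$ for futures in $(\Omega,g_\eps)$. Every $g_\eps$-causal curve is
$g$-causal. So the $g_\eps$-causal curves between two compact subsets of
$\Omega$ stay in a compact subset of $\Omega$, by (C1), and they have bounded
length, by (C2). By the limit curve theorem, the causal relation of
$(\Omega,g_\eps)$ is closed.

For $\eta\leq\eta_0$, let $\Nor$ be the set of pairs $\alpha=(u,v)$, where
$|u|<\eta$ and $v$ is a $g_\eps$-null normal of $S_u$ with $g_\eps(v,W)=-1$. It
is a smooth double cover of $(-\eta,\eta)\times S$. Let $\gamma_\alpha$ be the
maximal geodesic of $(\Omega,g_\eps)$ with initial velocity $v$. The norm $|v|$
is bounded above and away from zero. Since the connections are bounded, we have
$|\frac{\de}{\de s}\log|\dot\gamma_\alpha||\leq C|\dot\gamma_\alpha|$. The
length of $\gamma_\alpha$ is bounded by (C2). Consequently
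\begin{equation}\label{E:speed}
C^{-1}\leq|\dot\gamma_\alpha|\leq C,\qquad
\text{the domain of $\gamma_\alpha$ is contained in }[-C,C].
\end{equation}
Here and below, constants do not depend on $\eps$, $\eta$ or $\alpha$.

Fix $L>L'>\ell$, and let $\theta_\alpha$ be the $g_\eps$-expansion of $S_u$ in
the direction $v$. If $\eta$ and $\eps$ are small enough, then
\begin{equation}\label{E:theta}
\theta_\alpha\leq-\frac{n-2}{L'}\qquad\text{for all }\alpha\in\Nor .
\end{equation}
Otherwise there are counterexamples $(u_j,v_j)$ with $u_j\to0$ and
$\eps_j\to0$. Along a subsequence, $v_j$ tends to some $v\in\Nor(S)$, based at
a point $x$. By Lemma~\ref{L:reg}(2), we may assume that the connections at the
base points tend to an element of $\F(x)$. As $S_{u_j}\to S$ smoothly,
Definition~\ref{D:exp} gives $-(n-2)/L'\leq\theta$, contrary to $L'>\ell$. We
fix such an $\eta$ until Step~5.

Let $\Nor'$ be the set of $\alpha=(u,v)\in\Nor$ such that $\gamma_\alpha$ does
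not meet $S_u$ at a negative parameter. Its complement is $\sigma$-compact, so
$\Nor'$ is Borel. Consider the Borel set
\[
D:=\{(\alpha,s)\colon\alpha=(u,v)\in\Nor',\ s>0,\
\gamma_\alpha(s)\text{ is defined and not in }I^+_\eps(S_u)\},
\]
and the map $E(\alpha,s):=\gamma_\alpha(s)$. By push-up, the fibre of $D$ over
$\alpha$ is an interval with endpoints $0$ and $c(\alpha)\leq C$, where
$c(\alpha):=0$ if the fibre is empty. The function $c$ is Borel, as it can be
computed using rational $s$ only.

\smallskip
\textbf{Step 2.} For all small $\eps$, the set $E(D)$ contains a neighbourhood
$O$ of $p$ which does not depend on $\eps$.

We have $p\in J^+(S)\setminus I^+(S)$. By (C4), $p$ belongs to
$I^+(S_{-\eta/2})$ and does not belong to the closed set $J^+(S_{\eta/2})$. A
piecewise $C^1$ timelike curve from $S_{-\eta/2}$ to $p$ lies in $\Omega$, and
it is timelike for $g+\delta h$ if $\delta>0$ is small. The chronological
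future of $S_{-\eta/2}$ in $(\Omega,g+\delta h)$ is open, and for small $\eps$
it is contained in $I^+_\eps(S_{-\eta/2})$. Hence there is an open
neighbourhood $O$ of $p$, of diameter less than $\eta$ and disjoint from
$T_\eta$, such that
\[
O\subset I^+_\eps(S_{-\eta/2})\setminus J^+_\eps(S_{\eta/2})
\qquad\text{for all small }\eps.
\]

Let $q\in O$. As the causal relation is closed, there is a largest
$u\in[-\eta/2,\eta/2]$ with $q\in J^+_\eps(S_u)$. We have $u<\eta/2$. Since the
chronological relation is open, maximality gives $q\notin I^+_\eps(S_u)$. By
(F), a null geodesic joins $S_u$ to $q$. By~\eqref{E:speed}, its maximal
extension to the past eventually leaves every compact subset of $\Omega$. So it
has a first point of intersection with $S_u$. By (F) again, it is normal to
$S_u$ at that point. Starting the geodesic there and normalizing its velocity,
we find that $q\in E(D)$.

\smallskip
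\textbf{Step 3.} Injectivity and Jacobian of $E$.

We claim that $E$ is injective on $D^\circ:=\{(\alpha,s)\in D:s<c(\alpha)\}$.
Suppose that $q=\gamma_\alpha(s)=\gamma_{\alpha'}(s')$ for two points of
$D^\circ$, with $\alpha=(u,v)$ and $\alpha'=(u',v')$. If $u'<u$, then
$q\in J^+_\eps(S_u)\subset I^+_\eps(S_{u'})$, which is excluded. By symmetry,
$u=u'$. Follow $\gamma_{\alpha'}$ up to $q$, and then $\gamma_\alpha$ up to a
parameter in $(s,c(\alpha))$. By (F) this curve has no corner. So the two
maximal geodesics agree up to an affine change of parameter. Both have their
first intersection with $S_u$ at parameter $0$, with the same normalization.
Thus $\alpha=\alpha'$. Finally $s=s'$, as there are no closed causal curves.

Use local coordinates $(u,x^1,\dots,x^{n-2})$ on $\Nor$, where the $x^i$ are
coordinates on $S$. Put $Y_0:=\partial_uE$ and $Y_i:=\partial_{x^i}E$. All the
curves $\gamma_\alpha$ are affinely parametrized null geodesics. Hence the
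products of $Y_0$ and $Y_i$ with $\dot\gamma_\alpha$ do not depend on $s$. At
$s=0$ we have $Y_0=W$, and the $Y_i$ are tangent to $S_u$. Therefore
\[
g_\eps(\dot\gamma_\alpha,\dot\gamma_\alpha)=0,\qquad
g_\eps(\dot\gamma_\alpha,Y_0)=-1,\qquad
g_\eps(\dot\gamma_\alpha,Y_i)=0\quad(i\geq1).
\]
It follows that the Gram determinant of
$(\dot\gamma_\alpha,Y_0,Y_1,\dots,Y_{n-2})$ equals $-\Delta_\alpha(s)$, where
$\Delta_\alpha(s):=\det(g_\eps(Y_i,Y_k))_{i,k\geq1}$. Define
\[
\qq:=\sqrt{\Delta_\alpha(0)}\,\de u\,\de x,\qquad
y_\alpha(s):=\big(\Delta_\alpha(s)/\Delta_\alpha(0)\big)^{\frac1{2(n-2)}}.
\]
Neither depends on the choice of the $x^i$, and we have shown that
\begin{equation}\label{E:Jac}
E^*\vol_{g_\eps}=y_\alpha(s)^{n-2}\,\de s\,\qq(\de\alpha).
\end{equation}
The function $y_\alpha^{n-2}$ is the relative area element of the null
congruence normal to $S_u$. By (F), it is positive on $[0,c(\alpha))$. On this
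interval, the Raychaudhuri equation gives
$(n-2)y_\alpha''\leq-\Ric[g_\eps](\dot\gamma_\alpha,\dot\gamma_\alpha)\,y_\alpha$.
By~\eqref{E:speed} and~\eqref{E:theta}, we conclude that
\begin{equation}\label{E:Ray}
y_\alpha''\leq C\,k_\eps(\gamma_\alpha)\,y_\alpha,\qquad y_\alpha(0)=1,\qquad
y_\alpha'(0)=\frac{\theta_\alpha}{n-2}\leq-\frac1{L'} .
\end{equation}

\smallskip
\textbf{Step 4.} The long generators fill a small volume.

Let $Q:=\{\alpha\in\Nor':c(\alpha)>L\}$ and
$D_Q:=\{(\alpha,s)\in D:\alpha\in Q\}$. In this step, constants may depend on
$L$ and $L'$. For $\alpha\in Q$, two integrations of~\eqref{E:Ray} give
\[
0<y_\alpha(L)\leq1-\frac L{L'}+CL\int_0^Lk_\eps(\gamma_\alpha)\,y_\alpha\,\de s .
\]
As $L>L'$, the last integral is bounded below by a positive constant. By
H\"older's inequality, it is at most
\[
\Big(\int_0^Lk_\eps(\gamma_\alpha)\,y_\alpha^{n-2}\,\de s\Big)^{\frac1{n-2}}
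\Big(\int_0^Lk_\eps(\gamma_\alpha)\,\de s\Big)^{\frac{n-3}{n-2}}.
\]
Since $k_\eps$ is uniformly bounded, there is $c_0>0$ such that
\[
\int_0^Lk_\eps(\gamma_\alpha)\,y_\alpha^{n-2}\,\de s\geq c_0
\qquad\text{for all }\alpha\in Q.
\]
We integrate over $Q$. By~\eqref{E:Jac} and the injectivity of $E$ on
$D^\circ$, we get
\begin{equation}\label{E:segment}
c_0\,\qq(Q)\leq\int_\Omega k_\eps\,\de\!\vol_{g_\eps}.
\end{equation}

From~\eqref{E:Ray} we also have $y_\alpha''\leq Cy_\alpha$ and
$y_\alpha'(0)\leq0$. So $y_\alpha(s)\leq\cosh(\sqrt C s)$ on $[0,c(\alpha))$,
and $y_\alpha$ is uniformly bounded. The area formula and~\eqref{E:segment}
yield
\[
\vol_{g_\eps}(E(D_Q))\leq\int_Q\int_0^{c(\alpha)}y_\alpha^{n-2}\,\de s\,
\qq(\de\alpha)\leq C\int_\Omega k_\eps\,\de\!\vol_{g_\eps}.
\]
By Lemma~\ref{L:reg}(3) and dominated convergence, the right-hand side tends to
$0$ with $\eps$.

\smallskip
\textbf{Step 5.} Passage to the limit.

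We have $\vol_{g_\eps}(O)\to\vol_g(O)>0$. So, for small $\eps$, some point
$q\in O$ is not in $E(D_Q)$. By Step~2, $q=\gamma_\alpha(s)$ for some
$(\alpha,s)\in D$. Necessarily $\alpha\notin Q$, and so
$s\leq c(\alpha)\leq L$.

Now choose $L_j\downarrow\ell$, then $\eta_j\downarrow0$, and then
$\eps_j\downarrow0$, so that the above applies for each $j$. We obtain
$g_{\eps_j}$-null geodesics $\gamma^j:[0,s_j]\to\Omega$ with $s_j\leq L_j$.
They start from surfaces $S_{u_j}$, where $u_j\to0$, with normalized normal
velocity, and their endpoints tend to $p$. By~\eqref{E:speed} and $p\notin S$,
we may assume that $s_j\to s\in(0,\ell]$. Rescale the parameters linearly to
$[0,s]$ and apply Lemma~\ref{L:limit}. The limit is a geodesic $\gamma$ of $g$
which ends at $p$. By the $C^1$ convergence and~\eqref{E:speed}, it is null and
future directed, and $\dot\gamma_0\in\Nor(S)$.

Finally, (C4) implies that $J^+(S)\subset\overline{I^+(S)}$. It also implies
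that no point of $\gamma$ lies in $I^+(S)$, since $p$ does not. Hence $\gamma$
lies in $H$.
\end{proof}

\begin{corollary}[Penrose's theorem in Lipschitz spacetimes]\label{C:Lip}
Let $(M,g)$ be a spacetime of dimension $n\geq3$ with a locally Lipschitz
metric. Suppose that:
\begin{enumerate}
\item the distributional NEC holds;
\item there is a non-compact Cauchy surface;
\item there is a non-empty, compact, achronal, smooth spacelike submanifold $S$
of codimension two, with expansion at most $\theta<0$.
\end{enumerate}
Then there is a future inextendible null geodesic
$\gamma:[0,b)\to\partial I^+(S)$ with
\[
\dot\gamma_0\in\Nor(S),\qquad b\leq\frac{n-2}{|\theta|}.
\]
In particular, $\gamma$ is achronal and future incomplete.
\end{corollary}

\begin{proof}
By (C3), there are points $p_j\in H=\partial I^+(S)$ whose distance from $S$
tends to infinity. Let $\gamma^j:[0,s_j]\to H$, with $s_j\leq\ell$, be the
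geodesics given by Theorem~\ref{T:focusing}. For an integer $R\geq1$ and large
$j$, let $s_{j,R}$ be the first parameter at which $\gamma^j$ has distance $R$
from $S$. The sets $\F(x)$ are uniformly bounded for $x$ in a compact set. So
the proof of~\eqref{E:speed} shows that $|\dot\gamma^j|\leq C_R$ on
$[0,s_{j,R}]$.

Along a diagonal subsequence, $s_{j,R}\to b_R\leq\ell$ for every $R$. The bound
on the speed gives $b_{R+1}\geq b_R+1/C_{R+1}$. By Lemma~\ref{L:limit}, a
further subsequence converges in $C^1$ on each $[0,b_R]$. The limit is a
geodesic $\gamma:[0,b)\to H$, where $b:=\sup_Rb_R\leq\ell$, and
$\dot\gamma_0\in\Nor(S)$. It is null, since the proof of~\eqref{E:speed} also
bounds $|\dot\gamma^j|$ away from zero on $[0,s_{j,R}]$. The point
$\gamma_{b_R}$ has distance $R$ from $S$, so $\gamma$ has no future endpoint.
\end{proof}

\end{document}
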